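\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\msL}{\mathscr{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\oE}{\overline{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Characterization of the Maximum Principles]{Characterization of the Maximum Principles for Vectorial Minimizers of Nonconvex Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

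\begin{abstract}
We determine which integrands $\msL(Du)$ of $q$-growth, $1<q\le n$, obey a Maximum Principle for maps from $\R^n$ to $\R^N$. No convexity is assumed. A component of the approximate minimizers obeys it if and only if, up to a null Lagrangian, the quasiconvex envelope of $\msL$ does not increase under a linear projection which annihilates that component. For $N>n$, the Convex Hull Property holds if and only if the envelope is invariant under an Orthogonal Group, up to a null Lagrangian.

For strictly convex even integrands which are homogeneous of degree $q<n$, mere boundedness is already rigid. If bounded data always produce bounded minimizers, then the exact Maximum Principle holds for $N$ independent components.

The proofs use Dirichlet conditions on many small balls to exert prescribed forces on a minimizer.
\end{abstract}

\maketitle

\section{Introduction.}

Let $n,N\ge2$ and let $\msL:\R^{N\times n}\to\R$ be an integrand of $q$-growth. This paper determines when the functional
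\begin{equation}\label{E}
E(u,\Om):=\int_\Om\msL(Du(x))\,dx
\end{equation}
obeys a Maximum Principle. Here $\Om\subset\R^n$ is bounded and open, and $u$ ranges over $W^{1,q}_g(\Om):=g+W^{1,q}_0(\Om;\R^N)$. Without quasiconvexity the infimum need not be attained. As in Katzourakis \cite{K}, we therefore work with \emph{$\al$-minimizers}, the maps whose energy exceeds the infimum by at most $\al$.

Let $K^\al$ denote the open $\al$-neighborhood of $K$. We call a nonempty closed convex set $K\subseteq\R^N$ \emph{invariant} if, for every $\Om$, every $g\in W^{1,q}(\Om;\R^N)$ with values in $K$ and every $\al>0$, some $\al$-minimizer in $W^{1,q}_g(\Om)$ has values in $K^\al$. The \emph{Maximum Principle for the component $\xi\cdot u$} is the invariance of all slabs $\{a\le\xi\cdot y\le b\}$. The \emph{Convex Hull Property} is the invariance of all compact convex sets. If $g$ is continuous up to the boundary, it provides $\al$-minimizers with
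\[
u(\Om)\subseteq\big(\overline{\mathrm{co}}\,g(\partial\Om)\big)^\al,
\]
because projecting $g$ onto this hull does not change the class $W^{1,q}_g(\Om)$.

Some structure is needed for such bounds, since even smooth uniformly convex integrands can have unbounded minimizers (\v Sver\'ak--Yan \cite{SY}). Many sufficient conditions are known. They ask for monotone dependence on $|Du|$, for monotonicity with respect to the rows of $Du$, or for special polyconvex forms; see D'Ottavio--Leonetti--Musciano \cite{DLM}, Bildhauer--Fuchs \cite{BF}, Leonetti--Siepe \cite{LS}, Diening--Kreuzer--Schwarzacher \cite{DKS}, Carozza--Esposito--Giova--Leonetti \cite{CEGL} and Behn--Diening--Nowak--Scharle \cite{BDNS}. In \cite{K}, convexity was replaced by invariance under the Orthogonal Group of $\R^N$. Necessary conditions are known for \emph{linear} systems, from the work of Kresin--Maz'ya \cite{KM}; see also \v Ce\v s\'ik \cite{C}. We know of no converse for nonlinear integrands in \eqref{E}, even smooth and convex ones.

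We prove such a converse for $1<q\le n$, the range in which finite energy does not imply local boundedness. Let $W$ be the quasiconvex envelope of $\msL$. Theorem \ref{T1} states that the Maximum Principle for $\xi\cdot u$ holds \emph{if and only if} there are a linear projection $\pi$ of $\R^N$ onto $\xi^\perp$ and a null Lagrangian $\mN$ with
\begin{equation}\label{S}\tag{$S_\xi$}
(W-\mN)(\pi P)\le(W-\mN)(P)\qquad\text{for all }P\in\R^{N\times n}.
\end{equation}
Thus linear truncation of the relaxed problem accounts for every Maximum Principle of this kind.

Theorem \ref{T2} deduces that, for $N>n$, the Convex Hull Property holds if and only if $W$ is invariant under the Orthogonal Group of some inner product, up to a null Lagrangian. The symmetry assumed in \cite{K} is therefore, in this sense, necessary. For $3\le N\le n$ the symmetry is forced on the matrices of rank less than $N$, and not on the others.

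For regularity theory any $L^\infty$ bound would do, and one might hope that bounds with a large constant hold much more widely. Theorem \ref{T3} shows that they do not. For strictly convex even integrands, homogeneous of degree $q<n$, bounded data give bounded minimizers on all bounded open sets if and only if \eqref{S} holds for a basis of vectors $\xi$. For uniformly elliptic problems this condition in turn makes every weak solution H\"older continuous (Corollary \ref{DG}).

The arguments for linear systems rest on explicit smooth solutions, which are not available here. We use the freedom in the choice of $\Om$ instead. A Dirichlet condition on a very small ball acts on a minimizer like a spring. This is the ``strange term'' of Cioranescu--Murat \cite{CM}, obtained for quasiconvex energies by Ansini--Braides \cite{AB} and, when $q=n$, by Sigalotti \cite{Si}. We observe that if a hyperplane is invariant, then the forces of all springs attached to it must be coplanar. The springs can pull a minimizer towards any prescribed map, and coplanarity then yields a conservation law equivalent to \eqref{S}. For Theorem \ref{T3} we also use that, from far away, a group of balls acts like a single ball. The values which can be imitated in this way form a convex body, and its tangent hyperplanes supply the vectors $\xi$.

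We do not treat dependence on $x$ or $u$. Necessity for $q>n$ is left open, since points then have positive capacity and the springs do not exist.

Section \ref{sec2} constructs the perforations and does not involve any Maximum Principle. Section \ref{sec3} contains the three characterizations.

\section{Construction of the Perforations.}\label{sec2}

Throughout this section $1<s\le q\le n$, and $W\in C^1(\R^{N\times n})$ is a quasiconvex function such that, for some $\lambda,\Lambda>0$ and all $P,X$,
\begin{gather}
\lambda|P|^q\le W(P)\le\Lambda(1+|P|^q),\label{growth}\\
W(P+X)\le W(P)+DW(P):X+\Lambda(1+|P|+|X|)^{q-s}|X|^s.\label{taylor}
\end{gather}
Taking $X$ of length $1+|P|$ opposite to $DW(P)$ gives $|DW(P)|\le C(1+|P|)^{q-1}$. The functional $\oE(u,\Om):=\int_\Om W(Du)\,dx$ is sequentially weakly lower semicontinuous in $W^{1,q}$ \cite{AF}. We omit $\Om$ when it is clear. Two settings will occur:
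\begin{itemize}
\item[(a)] $\Om$ is a ball and $\mX=W^{1,q}_g(\Om)$, with $g$ Lipschitz;
\item[(b)] $q<n$, $W(P)\le\Lambda|P|^q$, $\Om=\R^n$ and $\mX=\{v\in W^{1,q}_{\rm loc}(\R^n;\R^N):Dv\in L^q\}$.
\end{itemize}
In (b), each $v$ has a \emph{value at infinity} $v_\infty$, the unique vector with $v-v_\infty\in L^{nq/(n-q)}$. The space $\mX$ is reflexive under the norm $|v_\infty|+\|Dv\|_{L^q}$, which is equivalent to $\|v\|_{L^q(U)}+\|Dv\|_{L^q}$ for any ball $U$. In both settings Lipschitz maps are dense in $\mX$.

Let $\e$ run through a sequence tending to $0$, and set
\[
m:=\lceil\log\log(1/\e)\rceil,\qquad r:=2^{-m}\e.
\]
Then $m\to\infty$, while $4^m\e^t\to0$ for every $t>0$.

\begin{definition}
A \emph{cluster} is a nonempty finite family of disjoint closed balls in $\R^n$, each carrying a vector of $\R^N$ called its \emph{value}. A map \emph{fits} the cluster if it equals a.e.\ on each ball the value of that ball. A sequence of clusters $G_\e$, contained in $B_{2^{-m}r}$ for small $\e$, is a \emph{spring with potential $\gamma$} if the functions
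\[
\gamma_\e(y):=\e^{-n}\min\big\{\oE(u,B_r):u\in y+W^{1,q}_0(B_r;\R^N),\ u\text{ fits }G_\e\big\}
\]
converge pointwise to $\gamma$ and satisfy, uniformly in $\e$,
\begin{equation}\label{lip}
|\gamma_\e(y)-\gamma_\e(y')|\le C(1+|y|+|y'|)^{q-1}|y-y'|.
\end{equation}
\end{definition}

The next result is a variant of those in \cite{AB,Si} which allows several springs at once. Its proof uses the De Giorgi slicing argument of \cite{AB}.

\begin{theorem}[Approximation of lower order terms by Dirichlet conditions]\label{T0}
In setting (a) or (b), consider finitely many springs with potentials $\gamma_i$, numbers $\rho_i>0$ and balls $Q_i\Subset\Om$, not necessarily disjoint. Set
\begin{equation}\label{J}
J(v):=\oE(v,\Om)+\sum_i\rho_i\int_{Q_i}\gamma_i(v)\,dx.
\end{equation}
There are clusters $\Gamma_\e$ in $\Om$, made of translates of the given ones, with the following property. If $u_\e$ minimizes $\oE$ among the maps of $\mX$ which fit $\Gamma_\e$, then $Du_\e$ is bounded in $L^q$, and every weak limit point of $u_\e$ in $\mX$ minimizes $J$.
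\end{theorem}

\begin{example}
For $W=|P|^2$ and $n\ge3$, a ball of radius $\e^{n/(n-2)}$ with value $z$ is a spring. Its potential is a multiple of $|z-y|^2$, as in \cite{CM}.
\end{example}

\step{Proof of Theorem \ref{T0}.} Fix $\tau>0$ with $(2\tau)^n\sum_i\rho_i<1$. There are then pairwise disjoint sets $Z_i^\e\subset Q_i\cap2\tau\e\mathbb Z^n$ such that the measures $\e^n\sum_{x\in Z_i^\e}\delta_x$ converge weakly$^*$ to $\rho_i\chi_{Q_i}\,dx$. To form $\Gamma_\e$, translate the $i$-th cluster to each point of $Z^\e_i$. There are $O(\e^{-n})$ points $x$. The balls $B_{\tau\e}(x)$ are disjoint and, for small $\e$, lie in a fixed ball $U\Subset\Om$. The balls $B_{2r}(x)$ have total volume $O(2^{-mn})$. The theorem follows from \eqref{growth} and the next two claims.

\begin{claim}\label{upper}
$\limsup_\e\oE(u_\e)\le\inf_\mX J$.
\end{claim}

\step{Proof of Claim \ref{upper}.} Let $v\in\mX$ be Lipschitz. By a cut-off in each $B_{2r}(x)$, make $v$ equal to $v(x)$ on $B_r(x)$. This multiplies the Lipschitz constant by at most a fixed factor. Then replace the map in $B_r(x)$ by the minimizer defining $\gamma_{i,\e}(v(x))$. The result fits $\Gamma_\e$, so
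\[
\oE(u_\e)\le\oE(v)+C2^{-mn}+\e^n\sum_i\sum_{x\in Z_i^\e}\gamma_{i,\e}(v(x))\longrightarrow J(v).
\]
We conclude by density, since $J$ is strongly continuous. \qed

\begin{claim}\label{lower}
If $u_\e\rightharpoonup v$ along a subsequence, then $J(v)\le\liminf\oE(u_\e)$ along it.
\end{claim}

\step{Proof of Claim \ref{lower}.} Among the $m$ dyadic annuli between $B_{2^{-m}r}(x)$ and $B_r(x)$, choose one, $R_x$, with
\[
\int_{R_x}|Du_\e|^q\le\frac1m\int_{B_r(x)}|Du_\e|^q.
\]
Let $y_x$ be the mean of $u_\e$ on $R_x$. Let $\chi_x$ be a standard cut-off which equals $1$ on the inner ball of $R_x$ and $0$ outside its outer ball. Put
\[
u^x:=y_x+\chi_x(u_\e-y_x),\qquad\tilde u_\e:=u_\e-\sum_x\chi_x(u_\e-y_x).
\]
The map $u^x$ competes for $\gamma_{i,\e}(y_x)$. At each point of $B_r(x)\setminus R_x$, one of $Du^x$, $D\tilde u_\e$ equals $Du_\e$ and the other vanishes. On $R_x$ we use \eqref{growth} and the Poincar\'e inequality. Summing over $x$ gives
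\begin{equation}\label{split}
\oE(\tilde u_\e)+\e^n\sum_i\sum_{x\in Z_i^\e}\gamma_{i,\e}(y_x)\le\oE(u_\e)+\frac Cm+C2^{-mn}.
\end{equation}
The maps $\tilde u_\e$ have bounded energy and differ from $u_\e$ on a subset of $U$ whose measure tends to $0$. Hence $\tilde u_\e\rightharpoonup v$, and $\oE(v)\le\liminf\oE(\tilde u_\e)$.

Now let $w$ be any Lipschitz map and $B=B_{\tau\e}(x)$. Since $|B|\le C4^{mn}|R_x|$, comparison with the mean of $u_\e$ on $B$ gives
\[
\e^n|y_x-w(x)|^q\le C4^{mn}\e^q\int_B|Du_\e|^q+C\int_B|u_\e-w|^q+C\e^{n+q}\,\mathrm{Lip}(w)^q.
\]
Therefore $\limsup\e^n\sum_x|y_x-w(x)|^q\le C\|v-w\|^q_{L^q(U)}$. Use \eqref{lip} and H\"older's inequality, and let $w\to v$ in $L^q(U)$. This shows that the double sum in \eqref{split}, with its factor $\e^n$, tends to $\sum_i\rho_i\int_{Q_i}\gamma_i(v)$. The claim, and with it the theorem, is proved. \qed

\medskip
We next study the spring given by one ball. Define $\delta=\delta(\e)$ by $\mathrm{cap}_q(\overline B_\delta,B_r)=\e^n$. This is possible because $q\le n$. The radius $\delta$ is of order $\e^{n/(n-q)}$ if $q<n$, and exponentially small if $q=n$. In both cases $\delta/(2^{-m}r)\to0$.

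\begin{lemma}\label{ball}
After passing to a subsequence of $\e$, there is a continuous $c:\R^N\to\R$ such that, for every $z$, the ball $\overline B_\delta$ with value $z$ is a spring with potential $y\mapsto c(z-y)$. Moreover $\lambda|y|^q\le c(y)\le C_0|y|^q$, and for every $y$ there is $b\in\R^N$ with
\begin{equation}\label{super}
c(y+h)\le c(y)+b\cdot h+C_0(1+|y|+|h|)^{q-s}|h|^s\qquad\text{for all }h\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\e^nc_\e(y)$ be the least energy of a map $u\in W^{1,q}_0(B_r;\R^N)$ equal to $y$ on $B_\delta$. Let $\phi$ be the capacitary potential, so that $\int|\nabla\phi|^q=\e^n$. The definition of capacity and the competitor $\phi y$ give
\[
\lambda|y|^q\le c_\e(y)\le C(|y|^q+2^{-mn}).
\]
If $u$ is optimal for $y$, then $u+\phi h$ competes for $y+h$. Apply \eqref{taylor} and H\"older's inequality for the measure $\e^{-n}dx$ on $B_r$, which has bounded mass. We obtain \eqref{super} for $c_\e$, with
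\[
b=\e^{-n}\int_{B_r}DW(Du)\nabla\phi\,dx,\qquad|b|\le C(1+|y|)^{q-1}.
\]
This implies \eqref{lip} for $c_\e$. A subsequence converges locally uniformly, and the estimates pass to the limit.
\end{proof}

We keep this subsequence, and call any $b$ satisfying \eqref{super} a \emph{supergradient} of $c$ at $y$. The pairs $(y,b)$ form a closed set, and $b$ is bounded when $y$ is bounded. The following lemma is the coplanarity of forces mentioned in the Introduction.

\begin{lemma}\label{planar}
Let $H\subset\R^N$ be a linear hyperplane. Suppose that every finite sum
\begin{equation}\label{theta}
\theta(y)=\sum_i\rho_i\,c(z_i-y),\qquad\rho_i>0,\quad z_i\in H,
\end{equation}
attains its minimum over $\R^N$ at a point of $H$. Then there is $\nu\notin H$ such that, at every point of $H$, $c$ has a supergradient orthogonal to $\nu$.
\end{lemma}

\begin{proof}
We use two observations. First, let $f$ be differentiable on $H$ and let $z$ minimize $c-f$ on $H$. Then every supergradient $b$ at $z$ satisfies $b|_H=Df(z)$. Second, let $b_i$ be supergradients at the points $z_i$. Then
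\begin{equation}\label{balance}
\theta\ge\theta(0)\text{ on }H\quad\Longrightarrow\quad\sum_i\rho_ib_i=0.
\end{equation}
Indeed, by hypothesis $0$ then minimizes $\theta$ on all of $\R^N$, while \eqref{super} gives $\theta(y)\le\theta(0)-\sum_i\rho_ib_i\cdot y+o(|y|)$.

Call a supergradient $b$ at $z\in H$ \emph{exposed} if $c(z+h)\ge c(z)+b\cdot h$ for all $h\in H$. Minimizing $c-p$ on $H$ shows that every linear functional $p$ on $H$ is the restriction of an exposed supergradient. Let $\mathcal B$ be the convex cone generated by the exposed supergradients. By \eqref{balance}, an element of $\mathcal B$ which vanishes on $H$ is zero. Given $b\in\mathcal B$, choose an exposed $b'$ with $(b+b')|_H=0$; then $b'=-b$. Thus $\mathcal B$ is a linear space which restriction maps bijectively onto $H^*$. Consequently $\mathcal B=\nu^\perp$ for some $\nu\notin H$.

It remains to reach the points of $H$ which carry no exposed supergradient. Set $\omega(h):=\min\{|h|,|h|^2\}$. Fix $p\in H\setminus\{0\}$ and let $z_*$ minimize $c(z)-\frac\lambda2|z|^q-p\cdot z$ on $H$. Then $z_*\neq0$, because $c\le C_0|\cdot|^q$. The function $|\cdot|^q$ is convex and has positive definite Hessian at $z_*$. Hence a supergradient $b_*$ at $z_*$ satisfies, for some $\kappa>0$,
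\[
c(z_*+h)\ge c(z_*)+b_*\cdot h+\kappa\,\omega(h)\qquad\text{for }h\in H.
\]
In particular $b_*\in\mathcal B$.

Now fix $z_0\in H$. Let $z$ minimize $c+k|\cdot-z_0|^2$ on $H$, and let $b$ be a supergradient at $z$. Using minimality for $|h|\le1$ and $c\ge0$ for $|h|\ge1$, we find $M>0$ with
\[
c(z+h)\ge c(z)+b\cdot h-M\kappa\,\omega(h)\qquad\text{for }h\in H.
\]
Choose an exposed $b'$, at a point $z'$, with $(b+Mb_*+b')|_H=0$. Then
\[
\theta(y)=c(z-y)+Mc(z_*-y)+c(z'-y)
\]
satisfies $\theta\ge\theta(0)$ on $H$. By \eqref{balance}, $b=-Mb_*-b'\in\nu^\perp$. As $k\to\infty$ we have $z\to z_0$, and any limit point of $b$ is the required supergradient.
\end{proof}

\section{The Characterization of the Maximum Principles.}\label{sec3}

\noindent\textbf{Hypotheses on the functional \eqref{E}.} From now on $1<s\le q\le n$, and $\msL\in C^1(\R^{N\times n})$ satisfies \eqref{growth} and \eqref{taylor} in place of $W$. We denote by $W$ its quasiconvex envelope,
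\begin{equation}\label{env}
W(P)=\inf\Big\{\int_Y\msL(P+D\varphi)\,dx:\varphi\in W^{1,\infty}_0(Y;\R^N)\Big\},\qquad Y=(0,1)^n.
\end{equation}

\begin{remark}
Adding a constant to $\msL$ changes nothing, so \eqref{growth} is the usual coercive growth condition. Condition \eqref{taylor} is a one-sided smoothness condition. It holds for $|P|^q$, and whenever $|D^2\msL(P)|\le C(1+|P|)^{q-2}$. Multi-well integrands are allowed.
\end{remark}

A \emph{null Lagrangian} is an affine combination of the minors of $P$. We recall the following facts from \cite[Chapters 5, 6]{D}. The function $W$ is continuous and quasiconvex, hence convex on rank-one lines. Null Lagrangians are affine on rank-one lines and are preserved by left multiplication of $P$ by a matrix. A continuous $\mN$ is a null Lagrangian if and only if $\int_B\mN(P+D\varphi)=|B|\mN(P)$ for a ball $B$, all $P$ and all $\varphi\in C_c^\infty(B;\R^N)$. If also $|\mN|\le C(1+|P|^q)$, then $\int_\Om\mN(Du)$ is constant on $W^{1,q}_g(\Om)$, by density.

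The next lemma is standard; for (i) compare Ball--Kirchheim--Kristensen \cite{BKK}.

\begin{lemma}\label{relax}
{\rm(i)} $W$ satisfies the assumptions of Section \ref{sec2}.

{\rm(ii)} Let $K$ be closed and convex. Then $E$ has $\al$-minimizers in $W^{1,q}_g(\Om)$ with values in $K^\al$ for all $\al>0$ if and only if $\oE$ has a minimizer in $W^{1,q}_g(\Om)$ with values in $K$.
\end{lemma}

\begin{proof}
(i) Jensen's inequality gives \eqref{growth}. Let $\varphi_k$ be a minimizing sequence in \eqref{env}, so that $\int_Y|P+D\varphi_k|^q\le C(1+|P|^q)$. Let $A$ be a limit point of $\int_YD\msL(P+D\varphi_k)$. Testing $W(P+X)$ with $\varphi_k$ and using H\"older's inequality, we get \eqref{taylor} with $A$ in place of $DW(P)$ and a larger $\Lambda$. Convexity on rank-one lines shows that $A:X$ is the derivative of $W$ at $P$ in every rank-one direction $X$. So this inequality determines $A=A(P)$. The map $A$ is locally bounded and has closed graph. It is therefore continuous, and $W\in C^1$.

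(ii) Let $u\in W^{1,q}(\Om;\R^N)$ have values in $K$. We construct $\tilde u\in W^{1,q}_u(\Om)$ with values in $K^\al$ and $E(\tilde u)\le\oE(u)+\al$. Choose an open $U\Subset\Om$ with $\int_{\Om\setminus U}(1+|Du|^q)$ small, and a cut-off $\chi\in C_c^\infty(\Om)$ equal to $1$ on $U$. Let $w$ be a fine piecewise affine interpolant of a mollification of $u$. Then $\chi w+(1-\chi)u$ has values in $K$ and is as close to $u$ in $W^{1,q}$ as we wish. Fill almost all of each affine piece in $U$ with small cubes, and add on them rescaled copies of an almost optimal $\varphi$ from \eqref{env}. The change in the values is uniformly small, and we obtain $\tilde u$.

The case $K=\R^N$ and $W\le\msL$ give $\inf E=\min\oE$, and the ``if'' part follows. Conversely, a weak limit point of $\al$-minimizers as $\al\to0$ minimizes $\oE$, and it has values in $K$.
\end{proof}

\subsection{The case of a single component.}

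Let $\xi\in\R^N\setminus\{0\}$ and $H:=\xi^\perp$. The projections onto $H$ are the maps $\pi y=y-(\xi\cdot y)\nu$ with $\xi\cdot\nu=1$.

\begin{theorem}[Characterization I]\label{T1}
The following are equivalent.
\begin{itemize}
\item[(i)] All the slabs and half-spaces with normal $\xi$ are invariant.
\item[(ii)] For every smooth bounded domain $\Om$ and every Lipschitz $g:\Om\to H$, the functional $\oE$ has a minimizer in $W^{1,q}_g(\Om)$ with values in $H$.
\item[(iii)] Condition \eqref{S} holds for some projection $\pi$ onto $H$ and some null Lagrangian $\mN$.
\end{itemize}
\end{theorem}

In the uniformly elliptic case, a Maximum Principle for minimizers thus controls the regularity of all critical points.

\begin{corollary}\label{DG}
Let $q=2$ and let $\msL$ be quasiconvex. Suppose that $D\msL$ is Lipschitz and that $(D\msL(P+X)-D\msL(P)):X\ge\lambda|X|^2$ for all $P$ and all rank-one $X$. If the Maximum Principle holds for $N$ linearly independent components, then every $W^{1,2}$ weak solution of $\operatorname{div}D\msL(Du)=0$ is locally H\"older continuous.
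\end{corollary}

\step{Proof of Theorem \ref{T1}.} By Lemma \ref{relax}, (i) implies (ii). Suppose that (iii) holds. Replacing $\mN(P)$ by $\mN(P)-\mN(\pi P)$, we may assume that $\mN(\pi P)=0$. Then $\zeta\mapsto\mN(\pi P+\nu\otimes\zeta)$ is linear, and $\zeta\mapsto(W-\mN)(\pi P+\nu\otimes\zeta)$ is minimal at $0$. Hence
\begin{equation}\label{N}
\mN(P)=DW(\pi P):(P-\pi P)=V(P)\cdot P^\top\xi,\qquad V(P):=DW(\pi P)^\top\nu.
\end{equation}
In particular $|\mN|\le C(1+|P|^q)$. We always use this normalization. The first claim is the familiar truncation argument, as in \cite{DLM,LS}.

\begin{claim}\label{trunc}
Assume (iii), and let $Ty:=y-(\xi\cdot y-b)_+\nu$ with $b\in\R$. If $\xi\cdot g\le b$ and $u$ minimizes $\oE$ in $W^{1,q}_g(\Om)$, then so does $Tu$. Consequently (i) holds.
\end{claim}

\step{Proof of Claim \ref{trunc}.} We have $Tu\in W^{1,q}_g(\Om)$, and at a.e.\ point $D(Tu)$ is either $Du$ or $\pi Du$. So $(W-\mN)(D(Tu))\le(W-\mN)(Du)$. The integrals of $\mN$ agree, whence $\oE(Tu)\le\oE(u)$. The pair $(-\xi,-\nu)$ gives the same $\pi$, so we can also truncate from below. Lemma \ref{relax} now gives (i). \qed

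\begin{claim}\label{law}
Let $\Om$ be a ball and $\xi\cdot\nu=1$. Suppose that
\begin{equation}\label{cons}
\int_\Om DW(Dw):\nu\otimes\nabla\phi\,dx=0
\end{equation}
for all Lipschitz $w:\Om\to H$ and all $\phi\in C_c^\infty(\Om)$. Then (iii) holds.
\end{claim}

\step{Proof of Claim \ref{law}.} Define $\mN$ by \eqref{N}, and let $\varphi\in C_c^\infty(\Om;\R^N)$. By \eqref{cons} with $w=\pi(Px+\varphi)$, the field $V(P+D\varphi)-V(P)$ is divergence free. It has compact support, so its integral vanishes. Therefore
\[
\int_\Om\mN(P+D\varphi)=\int_\Om V(P+D\varphi)\cdot\big(P^\top\xi+\nabla(\xi\cdot\varphi)\big)=|\Om|\,\mN(P).
\]
Thus $\mN$ is a null Lagrangian, and $\mN(\pi P)=0$. Convexity of $W$ on the rank-one segment from $\pi P$ to $P$ gives $W(P)\ge W(\pi P)+\mN(P)$. \qed

\begin{claim}\label{nec}
If (ii) holds, then \eqref{cons} holds for some $\nu$ with $\xi\cdot\nu=1$.
\end{claim}

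\step{Proof of Claim \ref{nec}.} We work in setting (a), with $g$ valued in $H$. Consider a functional \eqref{J} with $\gamma_i=c(z_i-\cdot)$ and $z_i\in H$. Minimizing among the maps which fit $\Gamma_\e$ is a Dirichlet problem on the smooth domain obtained from $\Om$ by removing the balls of $\Gamma_\e$. Its data extend to a Lipschitz map into $H$. By (ii) we may choose $u_\e$ with values in $H$. Theorem \ref{T0} then shows that \emph{every such $J$ has a minimizer with values in $H$.}

Let $\theta$ be as in \eqref{theta}. Apply the last statement to $J=\oE+\mu\int_Q\theta(v)$ with $g=0$ and a ball $Q\Subset\Om$. Compare with a fixed map which equals a minimum point of $\theta$ on $Q$. This gives
\[
\mu|Q|\min_H\theta\le C+\mu|Q|\min_{\R^N}\theta\qquad\text{for all }\mu>0.
\]
So Lemma \ref{planar} applies. We normalize its vector $\nu$ by $\xi\cdot\nu=1$.

Now let $w:\Om\to H$ be Lipschitz, and take $g=w$. For $k\in\mathbb N$, choose finitely many disjoint balls $Q_i\Subset\Om$ covering $\Om$ up to measure $1/k$, and $z_i\in H$ with $|w-z_i|^q\le k^{-2}$ on $Q_i$. Let $v_k$ be an $H$-valued minimizer of
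\[
J_k(v)=\oE(v)+k\sum_i\int_{Q_i}c(z_i-v)\,dx.
\]
Since $J_k(v_k)\le J_k(w)\le\oE(w)+C/k$, the maps $v_k$ are bounded in $W^{1,q}$ and converge to $w$ in measure. Hence
\begin{equation}\label{conv}
v_k\rightharpoonup w,\qquad\limsup_k\oE(v_k)\le\oE(w).
\end{equation}
Fix $\phi\in C_c^\infty(\Om)$ and let $|t|\le1$. At each point $z_i-v_k(x)\in H$, the function $c$ has a supergradient orthogonal to $\nu$. By \eqref{super}, replacing $v_k$ by $v_k+t\phi\nu$ increases the second term of $J_k$ by at most $C_k|t|^s$. Minimality gives $\oE(v_k+t\phi\nu)\ge\oE(v_k)-C_k|t|^s$. Since $s>1$, the derivative of $\oE(v_k+t\phi\nu)$ at $t=0$ vanishes. Now \eqref{taylor} yields
\[
\oE(v_k+t\phi\nu)\le\oE(v_k)+C|t|^s,
\]
with $C$ \emph{independent of $k$}. By \eqref{conv} and lower semicontinuity,
\[
\oE(w+t\phi\nu)\le\oE(w)+C|t|^s.
\]
This holds for both signs of $t$, and \eqref{cons} follows. \qed

\medskip
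Claims \ref{nec} and \ref{law} show that (ii) implies (iii). Theorem \ref{T1} is proved. \qed

\step{Proof of Corollary \ref{DG}.} Here $W=\msL$. Let $\xi\cdot u$ be one of the given components, and take $\nu,V,\mN$ as in \eqref{N}. For $\phi\in C_c^\infty$,
\[
\int V(Du)\cdot\nabla\phi=\int\big(\mN(Du+\nu\otimes\nabla\phi)-\mN(Du)\big)=0.
\]
Hence $F:=(DW(Du)-DW(\pi Du))^\top\nu$ is divergence free. Since $Du-\pi Du=\nu\otimes\nabla(\xi\cdot u)$, we have
\[
|F|\le C|\nabla(\xi\cdot u)|,\qquad F\cdot\nabla(\xi\cdot u)\ge\lambda|\nu|^2|\nabla(\xi\cdot u)|^2.
\]
By De Giorgi's theorem \cite[Chapter 7]{G}, $\xi\cdot u$ is locally H\"older continuous. \qed

\subsection{The case of the Convex Hull Property.}

In \eqref{S} both the projection and the null Lagrangian may depend on $\xi$. When the condition holds for every $\xi$, they can be assembled into a symmetry.

\begin{theorem}[Characterization II]\label{T2}
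The Convex Hull Property holds if and only if \eqref{S} holds for every $\xi\ne0$. If it holds and $N\ge3$, then there are an inner product on $\R^N$ and a single null Lagrangian $\mN$ such that
\begin{equation}\label{inv}
(W-\mN)(OP)=(W-\mN)(P)
\end{equation}
for all $O$ in the Orthogonal Group of this inner product and all $P$ of rank less than $N$.

If $N>n$, the Convex Hull Property is equivalent to the validity of \eqref{inv} for all $O$ and all $P$, for some inner product and some null Lagrangian.
\end{theorem}

\begin{remark}
Both restrictions in the middle statement are needed. Let $N=2$ and let $\|\cdot\|$ be any smooth norm. Then $\sum_j\|Pe_j\|^q$ satisfies \eqref{S} for all $\xi$, with $\nu$ tangent to the unit circle where it meets $\xi^\perp$. It satisfies \eqref{inv} only if the norm is Euclidean.

Next let $N\le n$, and let $\psi$ be any smooth function with compact support in the open set of matrices of rank $N$. For small $t$, the integrand $|P|^2+t\psi(P)$ is convex and satisfies \eqref{S} for all $\xi$, with $\nu$ parallel to $\xi$. So no symmetry is forced at matrices of rank $N$.
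\end{remark}

\step{Proof of Theorem \ref{T2}.} The Convex Hull Property implies condition (ii) of Theorem \ref{T1} for every $\xi$, by Lemma \ref{relax} with $K=\overline{\mathrm{co}}\,g(\Om)$. It therefore implies \eqref{S}.

Assume from now on that \eqref{S} holds for every $\xi$, with projections $\pi_\xi$ and null Lagrangians $\mN_\xi$ normalized by \eqref{N}. Put
\[
f(a):=W(a\otimes e_1)+W(-a\otimes e_1).
\]
This function is even, convex, coercive and $C^1$. Since $\mN_\xi$ is linear on rank-one lines through $0$, we have $f(\pi_\xi a)\le f(a)$. Thus $\{f\le f(0)+1\}$ is the unit ball of a norm $\|\cdot\|$, which is $C^1$ away from $0$ and satisfies
\begin{equation}\label{contr}
\|\pi_\xi a\|\le\|a\|\qquad\text{for all }a\text{ and }\xi.
\end{equation}

\begin{claim}\label{select}
Every nonempty closed convex set $K$ is invariant.
\end{claim}

\step{Proof of Claim \ref{select}.} Let $g$ have values in $K$, and let $d$ be the distance from $K$ in the norm $\|\cdot\|$. The minimizers of $\oE$ in $W^{1,q}_g(\Om)$ form a compact subset of $L^q$. Choose among them a map $u$ which minimizes $\int_\Om d(u)$.

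Suppose that some $y_0\notin K$ lies in the essential range of $u$. Let $a_0\in K$ be a nearest point to $y_0$, let $\xi$ be the gradient of the norm at $y_0-a_0$, and put $b=\xi\cdot a_0$. Then $\xi\cdot a\le b<\xi\cdot y_0$ for all $a\in K$. Let $T$ be the truncation of Claim \ref{trunc}. For $a\in K$ and any $y$, the point $Ty-a$ lies on the segment from $y-a$ to $\pi_\xi(y-a)$. So $d(Ty)\le d(y)$ by \eqref{contr}.

Also by \eqref{contr}, the norm attains its minimum on the line $t\mapsto y_0-a_0-t\nu$ at the point $\pi_\xi(y_0-a_0)=Ty_0-a_0$. Its derivative along this line at $t=0$ is $-\xi\cdot\nu=-1$. Hence $d(Ty)<d(y)$ at $y_0$, and so near $y_0$. But $Tu$ is a minimizer of $\oE$, which contradicts the choice of $u$. Therefore $u$ has values in $K$, and Lemma \ref{relax} applies. \qed

\medskip
Now let $N\ge3$. We use the theorem of Kakutani \cite{Ka}, in the form given by James \cite{J}: \emph{a real normed space of finite dimension at least three is Euclidean if every linear hyperplane is the range of a projection of norm one.} By \eqref{contr}, after a linear change of coordinates $\|\cdot\|$ is the standard norm and every $\pi_\xi$ is orthogonal. For $|\xi|=1$, formula \eqref{N} becomes
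\begin{equation}\label{first}
DW(P):\xi\otimes\zeta=\mN_\xi(P+\xi\otimes\zeta)\qquad\text{whenever }P^\top\xi=0.
\end{equation}
Let $\widetilde W(P)$ be the Haar average of $W(OP)$ over $O\in O(N)$. Set $\Phi:=W-\widetilde W$, a $C^1$ function.

\begin{claim}\label{orbit}
For every unit vector $\xi$, the function $\Phi$ agrees with a null Lagrangian on $M_\xi:=\{P:P^\top\xi=0\}$.
\end{claim}

\step{Proof of Claim \ref{orbit}.} Let $\mathcal V$ be the finite dimensional space of restrictions of null Lagrangians to $M_\xi$. Take $O\in SO(N)$ and a unit vector $a\perp\xi$. Put $A=\xi\otimes a-a\otimes\xi$ and $O_t=Oe^{tA}$. For $P\in M_\xi$ we have $O_tP\in M_{O_t\xi}$ and $O_tAP=(O_t\xi)\otimes P^\top a$. So \eqref{first} gives
\[
\frac d{dt}W(O_tP)=\mN_{O_t\xi}\big((O_t+O_tA)P\big).
\]
For each $t$ the right-hand side is an element of $\mathcal V$. Integrating, we see that $P\mapsto W(Oe^{tA}P)-W(OP)$ belongs to $\mathcal V$.

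The rotations $e^{tA}$ generate $SO(N)$. Indeed, a rotation in a plane of $\xi^\perp$ is conjugate to one of them by another. Hence $P\mapsto W(OP)-W(P)$ belongs to $\mathcal V$ for all $O\in SO(N)$. The same holds for all $O\in O(N)$, because the reflection in $\xi^\perp$ fixes $M_\xi$ pointwise. Averaging over $O$ proves the claim. \qed

\begin{claim}\label{patch}
$\Phi$ agrees with one null Lagrangian on all matrices of rank less than $N$.
\end{claim}

\step{Proof of Claim \ref{patch}.} For $I\subseteq\{1,\dots,n\}$, let $P_I$ be obtained from $P$ by setting to zero the columns outside $I$. Define
\[
\Phi_I(P):=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\Phi(P_{I'}),\qquad\text{so that}\qquad\Phi=\sum_I\Phi_I.
\]
The function $\Phi_I$ depends only on the columns in $I$. By Claim \ref{orbit}, on each $M_\xi$ it is an alternating multilinear form in those columns. If $|I|\ge N$, it therefore vanishes on each $M_\xi$.

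If $|I|<N$, any choice of these columns lies in a hyperplane. Thus, on the whole space, $\Phi_I$ is homogeneous of degree one in each of them and vanishes when two coincide. A function which is homogeneous of degree one and differentiable at $0$ is linear. Hence $\Phi_I$ is alternating and multilinear on the whole space, and so is a combination of minors. The null Lagrangian $\mN:=\sum_{|I|<N}\Phi_I$ has the required property. \qed

\medskip
On matrices of rank less than $N$ we now have $W-\mN=\widetilde W$, which proves \eqref{inv}. If $N>n$, then $N\ge3$ and every matrix has rank less than $N$.

Conversely, suppose that \eqref{inv} holds for all $P$. Let $\pi$ and $R$ be the orthogonal projection onto $\xi^\perp$ and the reflection in $\xi^\perp$ for the given inner product. Then $\pi P$ is the midpoint of the rank-one segment from $P$ to $RP$. The function $W-\mN$ is convex on this segment and has equal values at its ends, so \eqref{S} holds. Theorem \ref{T2} is proved. \qed

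\subsection{The case of bounds with an arbitrary constant.}

\noindent\textbf{Additional hypotheses.} In this subsection $q<n$, and $\msL$ is strictly convex with $\msL(tP)=|t|^q\msL(P)$ for all $t\in\R$. Then $W=\msL$, $\oE=E$, and minimizers are unique.

\begin{theorem}[Characterization III]\label{T3}
Let $u$ denote the minimizer in $W^{1,q}_g(\Om)$. The following are equivalent.
\begin{itemize}
\item[(i)] For every bounded open set $\Om$ and every bounded $g\in W^{1,q}(\Om;\R^N)$, the map $u$ is bounded.
\item[(ii)] There is $M$ such that $\|u\|_{L^\infty}\le M\|g\|_{L^\infty}$ for every smooth bounded domain and every Lipschitz $g$.
\item[(iii)] Condition \eqref{S} holds for all $\xi$ in some basis of $\R^N$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (iii) is strictly weaker than the Convex Hull Property. It holds for $\sum_a|\nabla u^a|^q$. For $N\ge3$ and $q\ne2$ this integrand fails \eqref{inv}, since the $\ell^q$ norm is not Euclidean. On the other hand, if $q=2$ and $\msL$ is as in Corollary \ref{DG}, then (i) alone implies that all weak solutions are locally H\"older continuous.
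\end{remark}

\step{Proof of Theorem \ref{T3}.} By Theorem \ref{T1} and uniqueness, (iii) implies (i) and (ii). If (ii) fails, homogeneity provides domains $\Om_k$ and data $|g_k|\le1$ whose minimizers satisfy $\|u_k\|_{L^\infty}\ge k$. Since $q<n$, we can shrink and translate the $\Om_k$ to disjoint subsets of a ball with $\sum_k\|g_k\|^q_{W^{1,q}}<\infty$. Their union violates (i).

Assume (ii); we prove (iii). Unless stated otherwise we are in setting (b). For a cluster $G$ define
\[
c_G(y):=\frac1{\mathrm{cap}_q(\overline B_1,\R^n)}\min\{E(v):v\in\mX\text{ fits }G,\ v_\infty=y\}.
\]
This function is strictly convex and coercive. Its minimum point $y_G$ is the value at infinity of the minimizer of $E$ among all maps fitting $G$. By uniqueness, $y_G$ depends continuously on the values of $G$, and it commutes with the transformations $z\mapsto tz+y$ of these values, $t\in\R$.

Dilate the balls of $G$ by the factor $\delta$ and keep their values. The resulting clusters form a spring with potential $c_G$. Indeed, by scaling, $\gamma_\e(y)$ equals $\e^{-n}\delta^{n-q}$ times the above minimum restricted to maps equal to $y$ outside $B_{r/\delta}$. This restricted minimum tends to the unrestricted one, by a cut-off and the Sobolev inequality, and $\e^{-n}\delta^{n-q}\to1/\mathrm{cap}_q(\overline B_1,\R^n)$. Estimate \eqref{lip} follows from convexity and $0\le\gamma_\e\le C(1+|y|^q)$.

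For the unit ball with value $z$ we get $c_G(y)=c(z-y)$ and $y_G=z$. In particular $c$ is strictly convex and $c(ty)=|t|^qc(y)$. By \eqref{super}, $c$ is differentiable.

\begin{claim}\label{pass}
Let $Z\subseteq\R^N$, and let $S$ be a compact set which contains $y_G$ for every cluster $G$ with values in $Z$. If $\gamma_i=c_{G_i}$ and each $G_i$ has values in $Z$, then the minimizer $v$ of \eqref{J} satisfies $v_\infty\in S$. Moreover, $S$ contains the minimum point of every sum $\sum_i\rho_ic(z_i-\cdot)$ with $\rho_i>0$ and $z_i\in Z$.
\end{claim}

\step{Proof of Claim \ref{pass}.} In Theorem \ref{T0} we have $(u_\e)_\infty=y_{\Gamma_\e}\in S$. So $u_\e$ is bounded in $\mX$ and converges weakly to the unique minimizer $v$ of $J$. Hence $v_\infty\in S$. For the last statement, take $\gamma_i=c(z_i-\cdot)$ and all the $Q_i$ equal. The minimizer of $J$ is then the constant map whose value minimizes the sum. \qed

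\medskip
Call a set \emph{stable} if it contains $y_G$ whenever it contains the values of $G$. Define
\[
K:=\overline{\{y_G:\text{ the values of }G\text{ have length at most }1\}}.
\]

\begin{claim}\label{body}
$K$ contains the unit ball and is compact, stable and convex.
\end{claim}

\step{Proof of Claim \ref{body}.} Single balls show that $K$ contains the unit ball. Let $G$ have values of length at most $1$. In setting (a) with $g=0$, consider $J=E+\mu\int_Qc_G(v)$. By (ii) and Theorem \ref{T0}, its minimizer is bounded by $M$. Compare it with a fixed map equal to $y_G$ on $Q$ and let $\mu\to\infty$. We get $\min_{|y|\le M}c_G=\min c_G$, that is, $|y_G|\le M$. Thus $K$ is compact.

For stability, by continuity it suffices to treat a cluster $G$ whose balls $\overline Q_i$ carry values $y_{G_i}$, where the values of each $G_i$ have length at most $1$. Let $v^\mu$ minimize
\[
E(v)+\mu\sum_i\int_{Q_i}\big(c_{G_i}(v)-\min c_{G_i}\big)\,dx.
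\]
By Claim \ref{pass}, $v^\mu_\infty\in K$. The minimum value is at most the least energy of a map fitting $G$. As $\mu\to\infty$, a weak limit point of $v^\mu$ therefore fits $G$ and has least energy. Its value at infinity is $y_G$, so $y_G\in K$.

Finally let $z_1,z_2\in K$ and $0<t<1$. By homogeneity, the gradient of
\[
t^{1-q}c(z_1-y)+(1-t)^{1-q}c(z_2-y)
\]
vanishes at $y=(1-t)z_1+tz_2$. This point lies in $K$, by Claim \ref{pass} with $Z=S=K$. \qed

\medskip
Let $y_0\in\partial K$ be a point with a unique supporting hyperplane, let $\xi$ be its outer normal, and put $H=\xi^\perp$. A convex body is the intersection of its supporting half-spaces at such points, so these normals span $\R^N$. It remains to prove \eqref{S} for this $\xi$.

The sets $t(K-y_0)$, $t>0$, are stable and increase with $t$. They lie in $\{\xi\cdot y\le0\}$ and cover $\{\xi\cdot y<0\}$. If $G$ has values in $H$, a small translation of the values therefore shows that $\xi\cdot y_G\le0$. Changing the sign of the values gives the reverse inequality. Thus $H$ is stable.

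Every finite subset of $H$ lies in one of the compact stable sets $H\cap tK$. By Claim \ref{pass}, we have:
\begin{equation}\label{far}
\text{if }\gamma_i=c(z_i-\cdot)\text{ with }z_i\in H,\text{ then the minimizer of }J\text{ has }v_\infty\in H.
\end{equation}
The same claim shows that Lemma \ref{planar} applies. We obtain $\nu$ with $\xi\cdot\nu=1$ and $\nabla c(H)\subseteq\nu^\perp$. In fact $\nabla c(H)=\nu^\perp$. For if $b\perp\nu$ and $z$ minimizes $c(z)-b\cdot z$ on $H$, then $\nabla c(z)-b$ is orthogonal to both $H$ and $\nu$.

The next claim transfers the information \eqref{far} from infinity to every point.

\begin{claim}\label{force}
Let $b=\sum_ib_i\chi_{Q_i}$ be a finite sum over balls, with $b_i\in\nu^\perp$ and $\int b=0$. Let $v^b$ be the minimizer of $E_b(v):=E(v)-\int b\cdot v$ with $v^b_\infty=0$. Then $v^b$ has values in $H$.
\end{claim}

\step{Proof of Claim \ref{force}.} The functional $E_b$ is unchanged by adding constants to $v$. Choose $z_i\in H$ with $\nabla c(z_i)=b_i$. Fix a ball $U$ and $\sigma>0$, and consider
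\[
J_t(v):=E(v)+\sum_i\int_{Q_i}t\big[c(z_i-v/t)-c(z_i)\big]\,dx+\sigma\int_Uc(v)\,dx.
\]
Since $tc(z_i-v/t)=t^{1-q}c(tz_i-v)$, statement \eqref{far} applies to $J_t$. By convexity, as $t\to\infty$ the functionals $J_t$ decrease to
\[
J_\infty(v):=E_b(v)+\sigma\int_Uc(v)\,dx,
\]
which is strictly convex and coercive on $\mX$. The minimizers of $J_t$ therefore converge weakly to the minimizer $v^\sigma$ of $J_\infty$, and $v^\sigma_\infty\in H$.

For every $y\in\R^N$ we have
\[
E_b(v^\sigma)+\sigma\int_Uc(v^\sigma)\le E_b(v^b)+\sigma\int_Uc(v^b+y),\qquad E_b(v^\sigma)\ge E_b(v^b).
\]
As $\sigma\to0$, a subsequence of $v^\sigma$ thus converges weakly to $v^b+y_U$, where $y_U\in H$ and $y_U$ minimizes $\int_Uc(v^b+y)$ over $y\in\R^N$. Let $U$ shrink to an $L^q$ Lebesgue point $x_0$ of $v^b$. Comparison with $y=-v^b(x_0)$ and $\lambda|\cdot|^q\le c\le C_0|\cdot|^q$ give $y_U\to-v^b(x_0)$. Hence $v^b(x_0)\in H$. \qed

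\medskip
We can now conclude. Let $\mX_0=\{v\in\mX:v_\infty=0\}$ and $\pi y=y-(\xi\cdot y)\nu$. For $\ell\in\mX_0^*$, let $v^\ell$ be the minimizer of $E-\ell$ on $\mX_0$. By coercivity and uniqueness, norm convergence of $\ell$ implies weak convergence of $v^\ell$.

The functionals $v\mapsto\int b\cdot v$ of Claim \ref{force} form a linear space. If they all vanish at $v\in\mX_0$, then $\pi v$ has the same mean on all balls, so $\pi v=0$. By reflexivity and the Hahn--Banach theorem, the closure of this space contains every $\ell$ which vanishes on $\{v:\pi v=0\}$. For every such $\ell$, the map $v^\ell$ therefore has values in $H$.

Let $w:\R^n\to H$ be Lipschitz with compact support, and take
\[
\ell(v):=\int_{\R^n}DW(Dw):\pi Dv\,dx.
\]
By strict convexity, $w$ is the unique minimizer of $E-\ell$ among the $H$-valued maps of $\mX_0$. Hence $v^\ell=w$. Testing its Euler--Lagrange equation with $\phi\nu$, on which $\ell$ vanishes, gives \eqref{cons}. Every Lipschitz map from a ball into $H$ extends to such a $w$. Claim \ref{law} now yields \eqref{S}, and Theorem \ref{T3} is proved. \qed

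\end{document}
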